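# Torsion packets on semistable curves over ramified bases

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $K$ be a complete discretely valued field of characteristic $0$, with ring of integers $R$, algebraically closed residue field $k$ of characteristic $p$, and absolute ramification index $e$. Let $X/K$ be a smooth, proper, geometrically connected curve of genus $g\ge2$, with Jacobian $J$. A point $x\in X(\bar K)$ has *torsion displacements* if $[\sigma x-x]$ is torsion for all $\sigma\in G_K$. Coleman's conjecture, in local form, says that such a point is rational if $e=1$, $p\geq5$ and $X$ has good reduction.

**Previous results.**

- Coleman [C] proved this for $p>2g$, and for ordinary or superspecial reduction.
- Minamide [M], building on Hoshi [H], proved it in full, assuming only $e=1$, $p\ge5$ and good reduction of $J$.
- For $e=1$ and *ordinary* semistable $J$, Tamagawa [T] showed that torsion points on $X$ (for a rational base point) are rational under various conditions. For example, this holds for $p\ge5$, $g\ge5$ and for $p\ge7$, $g\ge4$, apart from hyperelliptic Weierstrass points [BR, Theorem 4.3].
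- For odd $p$, any $e$ and semistable $J$, Rössler [Rö] showed that these torsion points are defined over the quadratic extension of $K(J[p])$.

We remove both the good reduction hypothesis and the hypothesis $e=1$ from Minamide's theorem.

**Theorem.** *Suppose that $J$ has semistable reduction, and that either $p>9e+1$, or $e=1$ and $p\ge5$. Let $x\in X(\bar K)$ have torsion displacements. Then $x\in X(K)$, unless $J$ has bad reduction and one of the following holds.*

*(a) $X$ is hyperelliptic, $x$ is a Weierstrass point, and $[K(x):K]=2$.*

*(b) $p=5$, $g\le3$, $K(x)=K(\mu_5)$, and $3x\sim2\sigma x+\sigma^2x$, where $\sigma$ acts on $\mu_5$ by squaring.*

For $e=1$ this contains the main theorem of [M], with a different proof. It also covers all semistable curves, with no ordinarity assumption. For $e>1$ the theorem is, to my knowledge, new even for good reduction.

Both exceptions occur, and the conclusion fails for $p=2e+1$ (§8). So a bound linear in $e$ is necessary. I do not claim that the constant $9$ is optimal.

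Passing to the completed maximal unramified extension gives the following.

**Corollary.** *Let $X$ be a curve of genus $\geq2$ over a number field, with Jacobian semistable at a prime $\mathfrak p\mid p$ of ramification index $e$. If $p>9e+1$, or if $e=1$ and $p\ge7$, then every point of a Galois-stable torsion packet, other than a hyperelliptic Weierstrass point, is unramified at $\mathfrak p$.*

**Method.** A ramified point $x$ defines a formal arc on a component of the stable reduction. We show that differentials, pulled back to this arc, are approximated by polynomials of small degree. The approximation is so good that the polynomials satisfy the differential equations of the curve, and this is impossible.

Several ingredients are borrowed. The map $b\mapsto b^*\omega$ is Fontaine's [F1]. Lemma 2 is an explicit form of Honda–Fontaine theory. Lemma 3 adapts a standard estimate for $\varphi$-modules of finite height. The use of degree-two divisors is due to Ribet and Tamagawa (see [BR]).

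**Conventions.** Fix a uniformizer $\varpi$ with $\varpi^e=p$, and normalize $v(\varpi)=1$. Put
$$\delta=e/(p-1).$$
Then $\delta\le1/4$, and either $\delta<1/9$ or $e=1$. We have $v(j)\le(j-1)\delta$ for integers $j\ge1$. The notation $f\equiv f'\ [\lambda]$ means $v(f-f')\ge\lambda$. We write $\mathfrak d(L)$ for the valuation of the different of $L/K$.

## 2. Formal groups

Let $G$ be a commutative formal Lie group of finite height over $R$. For a point $b$, let $v(b)$ be the least valuation of its coordinates. Modulo $p$, the series $[p]$ involves only $p$-th powers of the variables. Hence
$$v(pb)\ge\min(e+v(b),\,pv(b)),\tag{1}$$
and $v(pb)=e+v(b)$ if $v(b)>\delta$. In particular, **a nonzero torsion point has valuation at most $\delta$**.

For $\eta\in\Omega=\Omega_{\bar R/R}$, let $\ell(\eta)$ be the valuation of its annihilator. If $\pi$ is a uniformizer of a finite extension $L$, then $\ell(d\pi)=\mathfrak d(L)$ [F1, §2]. For an invariant differential $\omega$, the map $b\mapsto b^*\omega\in\Omega$ is additive and Galois equivariant.

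**Lemma 1.** *Let $b\in G(\mathcal O_L)$ be nonrational, with all $\sigma b-b$ torsion. Then $\ell(b^*\omega)\ge1-\delta$ for some $\omega$. If $h$ is minimal with $p^hb$ rational, then $\mathfrak d(L)\ge(h-1)e+1-\delta$.*

*Proof.* The torsion points $d$ with $\ell(d^*\omega)<1-\delta$ for all $\omega$ form a Galois module. Suppose it is nonzero, and take a simple submodule.

Since $e<p-1$, Raynaud's classification [Ra, §§1.5, 3.3] describes its schematic closure by equations $w_i^p=c_iw_{i+1}$ ($i\in\mathbb Z/f$), with $0\le v(c_i)\le e$. By connectedness, some $v(c_i)$ is positive.

The coordinates of a nonzero point $d$ lie in the tame extension of degree $p^f-1$ and have valuation at most $\delta$. For the chosen $i$,
$$(p^f-1)v(w_{i+1})\equiv v(c_i)\not\equiv0\pmod p.$$
So $\ell(dw_{i+1})=1-v(w_{i+1})\ge1-\delta$. But $dw_{i+1}$ is an $\bar R$-combination of the $d^*\omega$, a contradiction.

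Applying this to a nonzero $\sigma b-b$ gives the first assertion. Applying the first assertion to $p^{h-1}b$ gives the second. ∎

Let $[L:K]=n$, and identify $\mathcal O_L/p$ with $k[T]/(T^{ne})$ by a uniformizer $\pi$. Choose $u\in k[[T]]$ with $du\neq0$ such that $u/T^n$ represents the unit $\varpi/\pi^n$ modulo $p$. If $p\nmid n$, take $\pi^n=\varpi$ and $u=T^n$. Put $v(T)=1/n$ and $\theta=T\,d/dT$.

For a $k$-subspace $Z\subset k[[T]]$, let $Z^p$ be the set of its $p$-th powers. Call $Z$ *admissible* if
$$1\in Z,\qquad Z^p\subset Z\subset\sum_{j=0}^e u^{-j}Z^p .$$

**Lemma 2.** *Let $b\in G(\mathcal O_L)$ with $pb$ rational, and let $\bar b\in G(k[[T]])$ represent $b$ modulo $\varpi$. There are an admissible $Z$ and a linear map $\omega\mapsto z_\omega\in Z$, on the invariant differentials of $G_k$, such that*
$$\frac{\bar b^*\omega}{dT/T}\equiv\theta z_\omega\pmod u .$$

*Proof.* Put $W=W(k)$. Write the logarithm of $G$ as $F=\sum_{j<e}\varpi^jf_j$, where the $f_j$ are vectors of series over $W[1/p]$. They have integral derivatives, and the linear part of $f_0$ is the identity. By Taylor's formula, a series with integral derivatives preserves congruences modulo $\varpi$, and modulo $p$, between integral series.

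By Lazard's theorem, the group law $G_k$ lifts to a law $G_0$ over $W$. The coboundary $f_j(w+_{G_0}w')-f_j(w)-f_j(w')$ is therefore integral, and it is divisible by $p$ for $j=0$.

Let $\varphi$ act by Frobenius on coefficients and by $p$-th powers on variables. For $i\geq 1$, the series $p^{-1}\varphi^if_0$ has integral derivatives and integral coboundary. In any series with these two properties, the lowest nonintegral homogeneous part has integral additive coboundary. By the gcd of binomial coefficients, that part is a $W$-combination of terms $w_\alpha^{p^i}/p$ with $i\ge1$, up to integral terms. Successive subtraction gives matrices $C_{ij}$ over $W$ with
$$pf_j\equiv\sum_{i\ge1}C_{ij}\varphi^if_0\pmod p .$$

Choose $B(T)$ with entries in $TW[[T]]$ and $B(\pi)=b$. Put $\lambda=f_0(B)$. Then
$$pf_j(B)=\sum_{i\ge1}C_{ij}\varphi^i\lambda+pI_j,\qquad I_j\text{ integral}.\tag{2}$$

Since $pb\equiv0\pmod\varpi$, we have $[p]_{G_0}B\equiv T^nE\pmod p$ with $E$ integral. Thus $p\lambda\equiv f_0(T^nE)\pmod p$. It follows that the part $y$ of $\lambda$ of degree $<n$ is integral. For $l\ge n$, the coefficient of $T^l$ in $\lambda$ has valuation at least $-e-(l/n-1)\delta$. So $(\varphi^i\lambda-\varphi^iy)(\pi)$ has valuation at least $p-e\ge e+1$ for $i\geq1$.

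By (2) with $j=0$, we have $\sum_iC_{i0}\varphi^iy+pI_0=py+T^nE_1$ with $E_1$ integral. Evaluating (2) at $\pi$ now gives
$$F(pb)\equiv py(\pi)+\pi^nE_1(\pi)+\sum_{j\ge1}\varpi^j\sum_iC_{ij}(\varphi^iy)(\pi)\pmod{p\varpi}.$$
The left side has entries in $\varpi R$. Divide by $\varpi$, pass to $k[[T]]/(u^e)$, and divide by $u^{e-1}$. We get $\bar y\equiv\Phi(\bar y)\pmod u$, where
$$\Phi(z)=u^{1-e}c(u)-\sum_{j<e}\sum_{i\ge1}u^{j-e}\bar C_{ij}z^{p^i}$$
and $c$ is a vector of polynomials of degree $<e$. Discard the terms with $i$ large, which vanish modulo $u$.

As $p-e>1$, the map $\Phi$ is a contraction on the vectors congruent to $\bar y$ modulo $u$. Let $z$ be its fixed point. The span of $1$ and all $z_\alpha^{p^i}$, $i\ge0$, is admissible. Finally, $dF(B)$ reduces to $d\bar y$ modulo $(\varpi,T^{n-1})$, and hence to $dz$. ∎

**Lemma 3.** *Let $Z$ be admissible, and let $Z_d$ be the span of its $d$-fold products. Every nonzero element of $k((u))Z_d$ has valuation in $\mathbb Z+[0,d\delta]$.*

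*Proof.* Let the column $w$ be a basis of the finite free module $k[[u]]Z_d\subset k[[T]]$. Admissibility gives $w=Aw^{(p)}$, where $u^{de}A$ has entries in $k[[u]]$ and $(p)$ denotes entrywise $p$-th powers.

The extension $k((T))/k((u))$ is separable, so suitable conjugates of $w$ are the columns of an invertible matrix $M$. From $M=AM^{(p)}$ we get $(M^{-1})^{(p)}=M^{-1}A$. Hence $v(M^{-1})\ge-d\delta$. For a primitive row $c$ over $k[[u]]$, this gives $0\le v(cw)=v(cM)\le d\delta$. ∎

**Corollary 4.** *Suppose $p\nmid n$, and let $b\in G(\mathcal O_L)$ have torsion displacements. Then $pb$ is rational. Modulo $T^n$, the series $\bar b^*\omega/(dT/T)$ involves only exponents $0<j\le\delta n$. If $e=1$, these satisfy $j\equiv-n\pmod p$.*

*Proof.* Since $\mathfrak d(L)<1$, Lemma 1 shows that $pb$ is rational. In Lemma 2, replace $Z$ by the sum of its images under $T\mapsto\zeta T$, $\zeta^n=1$. Then apply Lemma 3 to the eigencomponents of $z_\omega$. If $e=1$, use $z_\omega\in Z^p+T^{-n}Z^p$. ∎

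## 3. A zero estimate

Let $Y/k$ be a smooth projective curve. Call a space $U$ of meromorphic differentials on $Y$ *good* in the following cases.

1. $g(Y)\ge2$ and $U=H^0(Y,\Omega^1)$.
2. $g(Y)=1$, and $U$ is spanned by a nonzero holomorphic form and a form with polar divisor of degree $2$.
3. $Y=\mathbb P^1$, and $U$ is spanned by two forms with distinct polar divisors $\Delta_1,\Delta_2$ of degree $2$. Here $\Delta_1$ is reduced, and $\Delta_2$ is reduced or disjoint from $\Delta_1$.

**Lemma 5.** *Let $U$ be good of dimension $2$, with any basis $\omega_1,\omega_2$. Then $\xi=\omega_2/\omega_1$ has degree at most $2$, and $(d\xi/\omega_1)^2=f(\xi)$ for a polynomial $f$ with $3\le\deg f\le6$.*

*Proof.* The bound on $\deg\xi$ is clear. Up to a scalar, $(\omega_1^2d\xi)^2$ is independent of the basis. So it suffices to show, in one basis, that it is a binary sextic in $\omega_1,\omega_2$ with no root of multiplicity above $3$.

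In case 1 the sextic is squarefree. In case 2, with $\omega_1$ holomorphic, $f$ is squarefree of degree $3$ or $4$. In case 3, write $\omega_i=dw/Q_i(w)$ for binary quadratics $Q_i$. Then $f=\xi^2\operatorname{disc}(Q_1-\xi Q_2)$. A fourfold root would require one $Q_i$ to be the square of a factor of the other, which is excluded. ∎

Fix a basis $(\omega_i)$ of a good $U$, and give variables $y_i,y_i',y_i''$ the weights $1,2,3$. A *relation* is a weighted homogeneous polynomial $\mathcal P(y,y',y'')$ over $k$ that vanishes at
$$y_i=\langle\omega_i,\partial\rangle,\qquad y_i'=\partial y_i,\qquad y_i''=\partial^2y_i$$
for every $k$-derivation $\partial$ of every field containing $k(Y)$.

If $\xi=\omega_2/\omega_1$ satisfies $(d\xi/\omega_1)^2=f(\xi)$, then differentiation gives
$$2y_1(y_1y_2''-y_2y_1'')-6y_1'(y_1y_2'-y_2y_1')=y_1^5f'(y_2/y_1).\tag{3}$$

**Lemma 6.** *Let $p\ge7$, let $U$ be good, and let $\mathcal A=k[T]/(T^n)$. There is no $k$-linear map $U\to s^{-1}\mathcal A[s]$, $\omega\mapsto P_\omega$, such that:*

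*(i) the $P_{\omega_i}$ and their $s$-derivatives satisfy all relations of weight at most $5$;*

*(ii) every nonzero coefficient of every $P_\omega$ has $T$-order less than $n/5$;*

*(iii) some $sP_\omega$ has positive degree in $s$, and the map is injective if $\dim U=2$.*

*Proof.* Order the monomials $s^aT^j$ lexicographically by their exponents $(a,-j)$. Let $\deg\omega$ be the leading exponent of $sP_\omega$. By (ii), a product of at most five leading monomials is nonzero. Multiplying a relation of weight $d$ by $s^d$ replaces each $P^{(i)}$ by $s^{i+1}P^{(i)}$, whose monomials are among those of $sP$.

Suppose $\dim U=2$. Choose a basis with degrees $\alpha_1<\alpha_2$. By Lemma 5, the right side of (3), multiplied by $s^5$, has leading exponent at least $3\alpha_1+2\alpha_2$. The exponents on the left are at most $2\alpha_1+\alpha_2$. This is impossible, since $\alpha_1+\alpha_2$ has positive first entry.

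Suppose $\dim U\ge3$. Let $\alpha$ be the largest degree, and let $\lambda(\omega)$ be the coefficient of that monomial in $sP_\omega$. In a relation of weight $d\le5$, terms containing a derivative have fewer than $d$ factors. The coefficient at exponent $d\alpha$ therefore gives
$$\mathcal P(\lambda,0,0)=0.$$
The canonical image of $Y$ is cut out by forms of degree at most $4$ [S]. So $\lambda$ defines a point of that image.

If $Y$ is not hyperelliptic, choose $\omega_1,\omega_2$ of orders $0,1$ at this point. The section $\omega_1^2d(\omega_2/\omega_1)$ of $3K_Y$ is nonzero there. By Max Noether's theorem it is a cubic form $C$ in the $\omega_i$. The relation $y_1y_2'-y_2y_1'=C(y)$ gives $C(\lambda)=0$, a contradiction.

If $Y$ is hyperelliptic, write it as $\eta^2=f(\xi)$, with $\lambda$ at $\xi=0$ and $\omega_i=\xi^{i-1}d\xi/\eta$. We have (3), and also
$$y_2'^2-y_1'y_3'=y_1^4f(\xi).$$
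Since $g(Y)\ge3$, the two right sides are forms in the $y_i$ of degrees $5$ and $4$. So $f'(0)=f(0)=0$, although $f$ is squarefree. ∎

## 4. The residue class of $x$

Let $S=G_Kx$, and let $D\subset J(\bar K)$ be the finite group generated by differences of points of $S$. By Deligne–Mumford, $X$ has a stable model $\mathcal X/R$. Let $\hat J$ be the formal group of $\mathcal J=\operatorname{Pic}^0_{\mathcal X/R}$.

All points of $S$ reduce to one point $q$. Its completed local ring is $R[[\tau]]$ or $R[[\tau,\tilde\tau]]/(\tau\tilde\tau-\varpi^N)$. Put $t=\tau(x)$ and $\tilde t=\tilde\tau(x)$. If $q$ is smooth, omit all terms involving $\tilde\tau$ or $\tilde t$.

**Lemma 7.** *There are pointed formal curves $\phi,\psi$ in $\hat J$, and a homomorphism $\nu:\mathbb G_m\to\mathcal J$ of $\varpi$-adic completions, all over $R$, with*
$$[\sigma x-x]=\nu(\sigma t/t)+\phi(\sigma t)-\phi(t)+\psi(\sigma\tilde t)-\psi(\tilde t).\tag{4}$$
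*The map $\nu$ is a closed immersion if $q$ is a nonseparating node. Otherwise $\nu=0$; in particular $\nu=0$ if $J$ has good reduction.*

*Proof.* Over an Artinian $R$-algebra $A$, the punctured formal neighbourhood of a node has ring $A((\tau))\times A((\tilde\tau))$. A unit of this ring defines a line bundle by gluing trivial bundles. Define $\phi(w)$, $\psi(w)$, $\nu(c)$ by the units
$$(1-w/\tau,\,1),\qquad(1,\,1-w/\tilde\tau),\qquad(1,\,c).$$
The closure of $\sigma x-x$ has local equation
$$\frac{\tau-\sigma t}{\tau-t}=\frac{1-\sigma t/\tau}{1-t/\tau}=\frac{\sigma t}{t}\cdot\frac{1-\sigma\tilde t/\tilde\tau}{1-\tilde t/\tilde\tau},$$
which gives (4). At a separating node, rescaling one side trivializes $\nu(c)$. At a nonseparating node, $\nu$ reduces to the usual gluing torus. For smooth $q$, use only the first factor. ∎

The same formula holds for any two points of the residue class with equal $v(\tau)$. Identify the invariant differentials of $\mathcal J$ with $H^0(\mathcal X,\omega_{\mathcal X/R})$. Differentiating the formula gives
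$$\omega=c\,\frac{d\tau}\tau+A(\tau)\,d\tau+B(\tilde\tau)\,d\tilde\tau,$$
where the three terms are $\nu^*\omega$, $\phi^*\omega$, $\psi^*\omega$.

Call a form in $H^0(X,\Omega^1)$ *residue-free* if $c=0$. Logarithms kill torsion, so by (4) the termwise primitive $F_\omega$ of a residue-free form is constant on $S$. Thus
$$F_\omega(x)\in K.\tag{5}$$

From now on put $G=\hat J/\nu(\hat{\mathbb G}_m)$. Its invariant differentials are the integral residue-free forms. Let $a$ be the image of $\phi(t)+\psi(\tilde t)$ in $G$. The points $\sigma a-a$ generate a quotient $D'$ of $D$, and the kernel of $D\to D'$ lies in $\nu(\mu_\infty)$.

Let $Y$ be the normalization of the component carrying the branch with parameter $\tau$, and regard $q$ as a point of $Y$. Let $H$ be the space of restrictions to $Y$ of the invariant differentials of $G$. By the description of the dualizing sheaf, $H$ is spanned by:

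- the holomorphic forms on $Y$;
- one form with two simple poles for each simple cycle of the dual graph that passes through $Y$ and avoids $q$.

Moreover, $\phi$ reduces in $G_k$ to the germ of $y\mapsto\mathcal O(y-q)$ on the partial normalization of $\mathcal X_k$ at $q$. This gives the following facts.

**(H0)** If $H=0$, then $Y$ is rational and $\phi\equiv0\pmod\varpi$ in $G$. Also, $Y$ carries a separating node $\beta\ne q$. Indeed, all simple cycles through $Y$ use $q$ and the same second point of $Y$; otherwise one of them, or a difference of two, gives a nonzero element of $H$. Stability supplies a third special point.

**(H1)** If $H\ne0$, some element of $H$ is nonzero at $q$. So $\phi$ is an immersion into $G$ modulo $\varpi$.

**(H2)** If $\dim H=1$, then either $Y$ is elliptic and lies on no cycle avoiding $q$, or $Y$ is rational and all such cycles meet it in the same two points. Modulo $\varpi$, the curve $\phi$ is an isomorphism onto a formal subgroup $\hat Y$ or $\hat{\mathbb G}_m$ of $G_k$. Denote its height by $\mathrm{ht}\in\{1,2\}$.

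**Lemma 8.** *Let $\beta\in Y$ be a separating node, and let $\bar\omega$ be a form on $Y$ with polar divisor $2\beta$. Then $\bar\omega$ is the reduction of a residue-free $\omega\in H^0(X,\Omega^1)$. If $\beta\neq q$, we may take $\omega$ regular at $q$ as a section of $\omega_{\mathcal X/R}$. If $\beta=q$, we may take $\tau\omega$ regular there.*

*Proof.* Put $\beta_1=\beta$, and let $\Gamma_i$ denote the side of $\beta_i$ away from $Y$. If $\omega_{\Gamma_i}$ has a section nonzero at $\beta_i$, stop and put $l=i$. Otherwise, the component $C_i\subset\Gamma_i$ through $\beta_i$ is rational and lies on no cycle. By stability it carries another separating node $\beta_{i+1}$, and we continue.

Let $N_i$ be the thickness of $\beta_i$, and put $\mathcal L=\omega_{\mathcal X/R}(\sum N_i\Gamma_i)$. Cutting $\mathcal X_k$ at the $\beta_i$ gives pieces $M_0,\dots,M_l$. The line bundle $\mathcal L$ restricts to $\omega_{M_i}(2\beta_{i+1})$ for $i<l$, and to $\omega_{M_l}$ on $M_l$. Together these have $g+l$ independent sections. The $l$ gluing conditions are independent, since they can be solved successively from $M_l$ down to $M_0$. So $h^0(\mathcal L_k)=g$, and every section lifts.

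Start with a section on $M_l$ that is nonzero at $\beta_l$. On each intermediate $M_i$, use a multiple of the form on $C_i$ with polar divisor $2\beta_{i+1}$, extended by zero. That form has no zeros on $C_i$. On $M_0$, use the resulting nonzero multiple of $\bar\omega$, extended by zero. Lift this section and rescale.

If $\nu=0$, the lift is residue-free. Otherwise its residue at $q$ lies in $\varpi R$, and we remove it using an integral form with unit residue. ∎

If $x$ is a hyperelliptic Weierstrass point, then $2D=0$. By (4), $D$ embeds in $\nu(k^\times)$. Hence $|S|\le2$, and $|S|=1$ if $\nu=0$. The theorem follows in this case.

**Assume from now on that $x$ is neither rational nor a hyperelliptic Weierstrass point.** Then, for $x_1,x_2,x_3\in S$,
$$x_1+x_2\sim2x_3\ \Longrightarrow\ x_1=x_2=x_3.\tag{6}$$

**Lemma 9.** *After possibly exchanging $\tau$ and $\tilde\tau$, we have $v(t)\le\delta$.*

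*Proof.* Apply (H1), or (H0) and Lemma 8, to each branch. We obtain a residue-free $\omega$, regular at $q$, with $A(0)$ and $B(0)$ units.

Suppose $v(t),v(\tilde t)>\delta$. On the circle $v(\tau)=v(t)$, only the terms in $\tau$, $1$ and $\tilde\tau$ can dominate in $F_\omega-F_\omega(x)$. So this function has at most two zeros there, and $|S|=2$.

Let $d=[\sigma x-x]\neq0$. Then $2d=d-\sigma d$ is a torsion point of $\hat J$ over a quadratic extension. Its valuation is at least $1/2$, so $2d=0$. This contradicts (6). ∎

Fix such a branch, and put
$$\kappa=1-v(t)\ge1-\delta .$$
Then $v(\tilde t)\ge\kappa$. If $H=0$, it follows that $v(a)>\delta$, so $D'=0$.

**Lemma 10.** *If $e=1$, $p=5$ and $|S|=4$, then (b) holds and $J$ has bad reduction.*

*Proof.* Here $K(x)=K(\mu_5)$. Every nonzero element of $D_5=D\cap\hat J$ has valuation exactly $1/4$. Taking leading coefficients shows that $G_K$ acts on $D_5$ by the cyclotomic character. By (4), the prime-to-$5$ part of $D$ lies in $\nu(\mu_4)$. So $\sigma+3$ kills $D$, which gives $3x\sim2\sigma x+\sigma^2x$.

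If $\nu=0$, then $\sigma^{-1}+2$ kills $D$. As in [M, Lemma 5.2], this gives $\sigma^{-2}x+\sigma^{-1}x\sim2x$, contradicting (6).

The four systems $|3y|$, $y\in S$, are base-point-free. They are distinct because $3\nmid|D|$. A curve of genus at least $4$ has at most two base-point-free pencils of degree $3$. Hence $g\le3$. ∎

It remains to show that every case leads to Lemma 10 or to a contradiction.

## 5. Two estimates

In this section $H\ne0$. By (H1), and since $v(\tilde t)>v(t)$,
$$v(\sigma t-t)=v(\sigma a-a)\le\delta\qquad\text{whenever }\sigma x\ne x.\tag{7}$$
Order the coordinates of $G$ so that the first coordinate of $\phi'(0)$ is a unit.

**Lemma 11.** *Let $\Sigma$ be a finite set of points of $G$ of the form $\phi(w)+\varepsilon$ with $v(\varepsilon)>\delta$. Suppose their differences are killed by $p^h$. Fix $b=\phi(w)+\varepsilon\in\Sigma$, and let $\Psi(s)$ be the first coordinate of $p^h(\phi(w+s)-\phi(w))$. Then the $v(b'-b)$, for $b'\in\Sigma\setminus\{b\}$, are the valuations of distinct nonzero roots of $\Psi$. Their sum is at most $he$.*

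*Proof.* The derivative $\Psi'$ is $p^h$ times a unit power series. For $b'=\phi(w')+\varepsilon'$ we have
$$v(w'-w)=v(b'-b)\le\delta,\qquad v(\Psi(w'-w))>he+\delta.$$
The $j$-th Taylor coefficient of $\Psi$ at $w'-w$ has valuation at least $he-v(j)$, with equality for $j=1$. So the Newton polygon gives a root differing from $w'-w$ by valuation more than $\delta$.

These roots are distinct, because the $w'$ differ pairwise by valuation at most $\delta$. Weierstrass preparation bounds the sum of their valuations by $v(\Psi'(0))=he$. ∎

If $\dim H=1$, then by (H2) the lemma applies to $D'$ and to $D'[p]$, with $b=0$ and $w=0$. For $h=1$, the series $\Psi$ has Weierstrass degree $p^{\mathrm{ht}}$. Therefore
$$|D'[p]|\le p^2,\quad\text{and if }e=1,\text{ nonzero points of }D'[p]\text{ have valuation }\tfrac1{p^{\mathrm{ht}}-1}.\tag{8}$$

**Lemma 12.** *Let $L=K(x)$, and let $\bar t\in k[[T]]$ represent $t$ modulo $\varpi$. Then $r:=v(\theta\bar t)\le\delta$.*

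*Proof.* Otherwise $t=w^p+\varepsilon$, with $w\in\mathcal O_L$ and $v(\varepsilon)>\delta$. By (7), every nontrivial embedding $\sigma$ of $L$ satisfies
$$v(\sigma t-t)=p\,v(\sigma w-w)\ge p\,v(\sigma\pi-\pi).$$
Let $h$ be minimal with $p^ha$ rational. Sum over $\sigma$, and apply Lemma 11 to the orbit of $a$. With Lemma 1 this gives
$$he\ge p\,\mathfrak d(L)\ge p\bigl((h-1)e+3/4\bigr)>he,$$
a contradiction. ∎

For any $L\supset K(x)$ we define $\bar t$ and $r$ in the same way. For a form $\omega$ on $Y$, write $y_\omega=\bar t^*\omega/(dT/T)$. Then
$$v(y_\omega)=r+\operatorname{ord}_q(\omega)\,v(t).\tag{9}$$

## 6. The case $\dim H\ge2$

Take $L=K(x)$. The space $H$ contains a good space $U$. Choose $\omega_1,\omega_2\in U$ with $\operatorname{ord}_q\omega_1=0$ and $\operatorname{ord}_q\omega_2\in\{1,2\}$. This is possible by Lemma 5 if $\dim U=2$, and otherwise because a Weierstrass gap sequence begins $1,2$ or $1,3$. Put $\xi=\omega_2/\omega_1$.

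**Step 1: $pa$ is rational.** Suppose the minimal $h$ with $p^ha$ rational is at least $2$. By (1), some $\sigma a-a$ has valuation at most $\delta/p$. So $v(t)\le\delta/p$.

Put $b=p^{h-1}a$ and $L_0=K(b)$. Then $(b,1)$ is a point of the finite flat group scheme
$$\{(y,j)\in G\times\mathbb Z: py=j\cdot pb\}\,/\,\mathbb Z\cdot(pb,p),$$
which is killed by $p$ (compare [M, Lemma 2.1]). Fontaine's bound for such group schemes [F2, Corollaire to Théorème A] gives $\mathfrak d(L_0)<e+\delta$. Also $1/[L_0:K]\le v(b)\le\delta$.

If $L/L_0$ were tame, we would get $\mathfrak d(L)<e+2\delta$, contradicting Lemma 1. So some wild inertia element $\sigma$ fixes $b$ and moves $x$. It satisfies $v(\sigma t-t)>v(t)$.

Lift $\omega_1,\omega_2$ to $G$. Since $t\,d\tilde t=-\tilde t\,dt$ in $\Omega$, every invariant $\omega$ satisfies
$$t\,b^*\omega=\bigl(A(t)-\tilde tB(\tilde t)/t\bigr)\,p^{h-1}t\,dt .$$
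The bracket is integral, and it is a unit for $\omega_1$. By Lemma 1, $\ell(t\,b^*\omega_1)\ge1-\delta-v(t)$. Moreover
$$t\,b^*\omega_2=\Xi\,t\,b^*\omega_1,\qquad\text{with }\ \Xi\equiv\xi(t)\ [1-2v(t)].$$
Applying $\sigma$ gives $v(\sigma\Xi-\Xi)\ge1-\delta-v(t)$. But $\operatorname{ord}_q\xi\le2$ and (7) give $v(\sigma\Xi-\Xi)\le v(t)+\delta$. These bounds are incompatible, since $2\delta+2v(t)\le3/5$.

Lemma 2 now gives an admissible $Z$ and a linear map $U\to Z$ with
$$\theta z_\omega\equiv y_\omega\ [\kappa].\tag{10}$$

**Step 2: $e=1$.** Since $z_\omega\in Z^p+u^{-1}Z^p$, the quotient $\theta z_{\omega_2}/\theta z_{\omega_1}$ is a $p$-th power. By (10), it is congruent to $\xi(\bar t)$ modulo valuation $\kappa-r$. Therefore
$$\kappa-r\le v\bigl(\theta(\xi(\bar t))\bigr)\le v(t)+r .$$
So $1\le2v(t)+2r\le4\delta$. This forces $p=5$ and $v(t)=1/4$. By (7), the conjugates of $x$ are distinguished by the residues of $\sigma t/t$, which run over $\mu_4$. Thus $|S|=4$, and Lemma 10 applies.

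**Step 3: $\delta<1/9$.** Put $\partial=d/d(1/u)$ and $\rho=\theta(1/u)$, so that $\theta=\rho\,\partial$. Write $z_\omega=Q_\omega(1/u)$, where $Q_\omega$ has degree at most $e$ and coefficients in $Z^p$. This expression is unique, since $1/u$ has degree $p$ over $k((T^p))$.

By Lemma 3, there is an integer $m$ with $v(u^m\partial z_{\omega_1})\in[0,\delta]$. Put $\mu=v(\rho)-m$. Then $r-\mu\in[0,\delta]$, so $\mu\le\delta$. For every $f\in k((T))$,
$$v(u^m\partial f)\ge v(f)-\mu\ge v(f)-\delta.\tag{11}$$

We use the following observation. Let $C(s)=u^jQ(1/u+u^ms)$, where $Q$ is a polynomial of degree $<p$ over $k((T^p))$. Suppose the coefficients of $C$ lie in $k((u))Z_5$.

> $(*)$ If $v(C(0))\ge c$ for an integer $c$, then all coefficients of $C$ have valuation at least $c$.

Indeed, $C^{(i)}(0)=u^{j+mi}\partial^i(Q(1/u))$. By (11), each successive derivative lowers the valuation by at most $\delta$. By Lemma 3, no valuation in $[c-\delta,c)$ occurs, because $6\delta<1$.

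Define
$$P_\omega(s)=u^mQ_\omega'(1/u+u^ms).$$
We have $v(P_\omega(0))\ge r-\mu\geq0$, so $P_\omega\in k[[T]][s]$ by $(*)$. We check the conditions of Lemma 6 for the reductions modulo $u$.

Let $\mathcal P$ be a relation of weight at most $5$, and put $C=\mathcal P(P,P',P'')$. By homogeneity, $C$ has the form required in $(*)$, with degree at most $5(e-1)$. The elements $u^{m(i+1)}\partial^i(y_\omega/\rho)$, for $i=0,1,2$, satisfy $\mathcal P$ exactly. By (10) and (11), they are congruent to $P_\omega^{(i)}(0)$ modulo valuation $\kappa-3\delta$. Hence
$$v(C(0))\ge1-4\delta>5\delta .$$
Lemma 3 gives $v(C(0))\ge1$, and $(*)$ gives $C\equiv0\pmod u$. This is condition (i).

Condition (ii) follows from Lemma 3 with $d=1$. If $\operatorname{ord}_q\omega\le2$, then (9) and (10) give
$$v(P_\omega(0))\le r-\mu+2v(t)\le3\delta<1.$$
This covers $\omega_1$, and every nonzero $\omega$ when $\dim U=2$. So (iii) holds, contradicting Lemma 6.

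## 7. The case $\dim H\le1$

**Lemma 13.** *Suppose $\pi^{p-1}=\varpi$ and $t=t(\pi)$ with $t(T)\in TR[[T]]$. Let $F\in\tau K[[\tau]]$ have integral derivative, and write $F(t(T))=\sum c_jT^j/j$ with $c_j\in R$. For $e<j<p-1$, the coefficient of $\pi^j$ in $F(t)$, in the $K$-basis $1,\dots,\pi^{p-2}$, is congruent to $c_j/j$ modulo $\varpi$.*

*Proof.* We need $v(j+i(p-1))<i$ for $i\ge1$. Let $p^l$ exactly divide $j+i(p-1)$. If $l=1$, then $i\equiv j\pmod p$, so $i>e$. If $l\ge2$, then $i\ge p^{l-1}>le$. ∎

### 7.1. Suppose $\nu=0$

Then $D=D'\ne0$, so $\dim H=1$. Put $n=|S|$, and let $p^h$ be the exponent of $D$. Every point of $D$ has valuation at least $v(t)\ge1/n$. So Lemma 11 gives $|D|-1\le hen$.

A nonzero class in $J$ is a difference of two points of $X$ in at most two ways. Thus $n(n-1)\le2(|D|-1)$, and
$$n\le2he+1,\qquad p^h\le|D|\le1+he+2h^2e^2 .$$
Since $p\ge4e+1$, this forces $h=1$, $|D|=p$, $n<p$ and $e\ge2$.

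The Galois group acts on $[x]+D$ by affine maps, with an orbit of size $n<p$. Hence $n\mid p-1$. Take $L=K(\pi)$ with $\pi^{p-1}=\varpi$.

Suppose $q$ is a node. It is separating, and Lemma 8 with $\beta=q$ gives
$$F_\omega=\frac c\tau+F(\tau)+\frac1\tau\sum_{j\ge1}\frac{b_j\tilde\tau^j}{j+1},$$
with $c$ a unit, $b_j\in R$, and $F$ as in Lemma 13. At $x$, the last term has valuation at least $1-3\delta>0$.

Write $v(t)=j_0/(p-1)$, where $1\le j_0\le e$. The coefficient of $\pi^{p-1-j_0}$ has valuation $-1$ in $c/t$, and it is integral in the other two terms. This contradicts (5).

So $q$ is smooth. By (H2) and stability, $Y$ carries a separating node $\beta$. Let $U$ be spanned by $H$ and a form with polar divisor $2\beta$. This space is good.

### 7.2. Suppose $\nu\ne0$

We first show that $K(x)/K$ is tame. By (8), or because $D'=0$, the group $D_p=D\cap\hat J$ has $p$-rank at most $3$.

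Suppose $K(x)/K$ is wild. Choose a wild inertia element $\sigma$ that moves $x$ and acts on $S$ with order $p$. Put $d=[\sigma x-x]\in D_p$. The module $\mathbb Z_p[\sigma]d$ is a finite quotient of $\mathbb Z_p[\mu_p]$, and its $p$-rank is less than $p-1$. Therefore $pd=0$.

By (4), $d=\nu(1+w)+d_1$, where $1+w=\sigma t/t$ and $v(d_1)>v(w)$. If $v(w)\ne\delta$, then
$$v\bigl((1+w)^p-1\bigr)=\min(e+v(w),\,pv(w))<v(pd_1),$$
which contradicts $pd=0$. So $v(d_1)>\delta$, and the image of $d$ in $G$ vanishes. Thus $d\in\nu(\mu_p)$ and $\sigma d=d$, contradicting (6).

So $x$ is defined over a tame field $L=K(\pi)$ with $\pi^n=\varpi$. Write $t=c\pi^j(1+w)$, with $c\in R^\times$ and $v(w)>0$. By (4), the point
$$b=\nu(1+w)+\phi(t)+\psi(\tilde t)\in\hat J(\mathcal O_L)\tag{12}$$
has torsion displacements. These generate $D_p$, so $pD_p=0$ by Corollary 4.

Let $\omega_0$ be a form on $Y$ attached to a simple cycle through the node $q$. It has two simple poles, one of them at $q$.

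- If $\dim H=1$, take $L=K(x)$ and $U=H+k\omega_0$.
- If $H=0$, then $D\subset\nu(\mu_\infty)$ and $pD_p=0$. Any $\sigma$ fixing $\mu_p$ acts trivially on $D$, so it fixes $x$ by (6). We may therefore take $n=p-1$. Let $U$ be spanned by $\omega_0$ and a form with polar divisor $2\beta$, where $\beta$ is given by (H0).

In both cases $U$ is good.

### 7.3. Conclusion

In all remaining cases we have a tame field $L$, whose degree we now call $n$, and a good space $U$ of dimension $2$. By Lemma 5, its nonzero elements have order between $-1$ and $2$ at $q$.

We also have $r\le\delta$. This follows from Lemma 12 when $L=K(x)$ and $H\neq0$. When $n=p-1$, the series $\bar t$ has order at most $e<p$, so $r=v(t)$.

For every $\omega\in U$ we claim that
$$y_\omega\equiv V_\omega(T)\ [\kappa]\qquad\text{for a polynomial }V_\omega\in k[T]\text{ of degree at most }\delta n.\tag{13}$$

For restrictions of integral differentials, apply Corollary 4 to $a$ in §7.1, and to the point (12) in §7.2. The factor $\pi^j$ omitted from (12) contributes only a constant to $y_\omega$.

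For the forms with a double pole we have $n=p-1$. Lift such a form by Lemma 8. By (5), the part of $F_\omega(x)$ in positive powers of $t$ is congruent to an element of $K$ modulo valuation $\kappa$. Lemma 13 then gives (13).

**Suppose $\delta<1/9$.** Apply a relation of weight $d\le5$ with the derivation $d/dT$, and multiply by $T^d$. This gives a polynomial identity of degree at most $5$ in the $y_\omega,\theta y_\omega,\theta^2y_\omega$. Substituting $V_\omega$ for $y_\omega$ yields a polynomial of degree at most $5\delta n<\kappa n$ and valuation at least $\kappa$. That polynomial is zero.

The map $\omega\mapsto V_\omega$ is injective, since $v(y_\omega)\le3\delta<\kappa$ for $\omega\ne0$ by (9). In particular, some $V_\omega$ is nonconstant. So $P_\omega=V_\omega(s)/s$ contradicts Lemma 6 with $\mathcal A=k$.

**Suppose $e=1$.** Then we are in §7.2. Put $\mathrm{ht}=1$ if $H=0$. We claim that $n=p^{\mathrm{ht}}-1$ and that $t$ is a uniformizer of $L$.

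This is clear for $H=0$. For $\dim H=1$, (7) and (8) give $v(\sigma t-t)=1/(p^{\mathrm{ht}}-1)$ whenever $\sigma t\neq t$. Since $L$ is tame and $v(t)\notin\mathbb Z$, this value equals $v(t)$. So the conjugates are distinguished by the residues of $\sigma t/t$, and the claim follows.

Put $M=p-2$ if $\mathrm{ht}=1$, and $M=p+1$ if $\mathrm{ht}=2$. Each $y_\omega$ is linear in $T$ modulo $T^M$. For $\mathrm{ht}=1$ this is (13). For $\mathrm{ht}=2$ it follows from the congruence on exponents in Corollary 4.

The space $U$ contains forms of orders $-1$ and $0$ at $q$. So it has a basis with $y_{\omega_1}\equiv1$ and $y_{\omega_2}\equiv T\pmod{T^M}$. Along $\bar t$, both $\xi=\omega_2/\omega_1$ and $d\xi/\omega_1$ are then congruent to $T$ modulo $T^M$. The polynomial of Lemma 5 therefore satisfies
$$f(\xi)\equiv\xi^2\pmod{\xi^{M+1}}.$$
Since $3\le\deg f\le6$, we get $M\le5$. Thus $\mathrm{ht}=1$ and $p\le7$.

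If $p=7$, then $f=\xi^2(1+c\xi^4)$ with $c\ne0$. So $Y$ covers an elliptic curve with $j$-invariant $1728$, which is supersingular in characteristic $7$. This is impossible, because $\mathrm{ht}=1$ means that $Y$ is rational or ordinary elliptic.

Hence $p=5$ and $|S|=4$, and Lemma 10 applies. This proves the Theorem. ∎

## 8. Sharpness

**Exception (a).** Take $y^2=(w^2-\varpi)Q(w)$, where $Q\in R[w]$ is monic of degree $2g$, squarefree modulo $\varpi$, and $Q(0)$ is a unit. The reduction has one node, and the points $(\pm\sqrt\varpi,0)$ are conjugate Weierstrass points.

**Exception (b).** Let $p=5$ and $e=1$. Take $i\in\mathbb Z_5$ with $i^2=-1$ and $i\equiv7\pmod{25}$. Consider the plane quartic
$$w_1^4-w_2^4+\tfrac{52i-24}{5}\,w_1^2w_2^2+(96-52i)\,w_0^2w_1w_2-240\,w_0^4=0 .$$
Its reduction is $w_1^4+3w_1^2w_2^2-w_2^4+2w_0^2w_1w_2=0$. The only singularity is a node at $(1:0:0)$, where the total space is regular. So the generic fibre is smooth of genus $3$, with stable reduction.

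Let $\pi^4=5$ and $\sigma\pi=i\pi$. Substituting
$$(w_0,w_1,w_2)=\bigl(1+s,\ \pi(1+is),\ \pi^3(1-is)\bigr)$$
in the quartic gives $-1040\,i\,s^3$. Thus $x=(1:\pi:\pi^3)$ lies on the curve, and $3x+\sigma x$ is a line section. It follows that $(\sigma+3)[\sigma x-x]=0$. Since $\sigma^4$ acts trivially, $80[\sigma x-x]=0$. So $x$ has degree $4$ and torsion displacements.

**Failure for $p=2e+1$.** Let $p$ be odd, and let $K$ be the subfield of index $2$ in $W(k)[1/p](\mu_p)$. Take a curve $E:y^2=s(s-1)(s-\lambda)$ with good ordinary reduction over $W(k)$, and place its origin at $(0,0)$.

Let $P$ generate $\mu_p\subset E$. Its conjugates over $K$ are $\pm P$, and $v(y(P))=1/2$. So $\alpha=s(P)$ is a uniformizer of $K$.

Substituting $s=w^2+\alpha$ gives a double cover $X\to E$ of genus $2$, with stable reduction $y^2=w^2(w^2-1)(w^2-\lambda)$. The two points $x_\pm$ with $w=0$ are conjugate and are not Weierstrass points. The divisor $2(x_+-x_-)$ is the pullback of $(P)-(-P)$, so its class is torsion. The conclusion of the Theorem therefore fails when $p=2e+1$.
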